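\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ta}{\mathcal T_\alpha}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\sg}{S^{\mathrm g}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Leb}{Leb}

\title{Uniform Optimality in Compound Sequential Change-point Detection with Dependent Change Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Li proved that a myopic rule for deactivating parallel data streams is uniformly optimal under local false non-discovery rate control when the change points are i.i.d.\ geometric. They left dependent change points open. For three or more streams and fully supported priors, we determine exactly when their theorem holds for all levels and all densities: the change points must be independent, with common hazards from the second time point on. Under every dependent prior of this kind, there are densities and levels for which no uniformly optimal procedure exists. We then show that the myopic rule stays optimal up to a vanishing additive error when the dependence comes from a latent hazard process. Under regularity conditions, the expected number of observations that it loses by a given time against the best procedure tends to zero as the number of streams grows, without any normalization.
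\end{abstract}

\section{Introduction}

Sequential change-point detection, begun by Page (1954) and put in Bayesian form by Shiryaev (1963), is now often carried out on many streams at once. In the problem posed by Chen and Li (2023), every stream has a change point of its own and can be switched off for good. One wants to use the streams as much as possible while keeping the posterior expected fraction of changed streams in the active pool below a level $\alpha$. Their leading application is a pool of test items, any of which may be leaked.

Their main theorem says that the myopic rule, which always keeps as many streams as the constraint allows, maximizes expected utilization at every horizon if the change points are i.i.d.\ geometric. Chen, Lee and Li (2022) developed the framework for item pools. Lu, Chen and Li (2022) extended uniform optimality to i.i.d.\ change points with a general prior and to other performance measures. To our knowledge, no such optimality result is available for dependent change points, although a common cause, such as the current level of cheating, makes dependence natural. Chen and Li (2023) raised three questions about this boundary. Must the streams be identically distributed? Does a uniformly optimal procedure exist when a latent process drives the change points? Can optimality be proved for many streams when the change-point distribution is unknown? We make two contributions to these questions.

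First, we characterize the priors for which the exact theorem holds (Theorem~\ref{t1}). With at least three streams and a fully supported prior, it holds for all levels and densities if and only if the change points are independent and their hazards agree after the first time point. Any dependence, however weak, can destroy the existence of a uniformly optimal procedure (Theorem~\ref{t2}).

Second, we prove that this failure disappears in large pools (Theorem~\ref{t3}). Let the streams share an unobserved random hazard sequence. Although utilization is of the order of the number $K$ of streams, the \emph{difference} between the optimal expected utilization and that of the myopic rule tends to zero as $K\to\infty$. In change-point detection, an additive $o(1)$ error is known as third-order optimality (Pollak, 1985; Tartakovsky, Pollak and Polunchenko, 2012). The result covers latent autoregressions and the geometric prior with unknown parameter.

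These results differ from those of Chen, Zhang and Poor (2020) and Dandapanthula and Ramdas (2025), who control false discoveries; see Halme and Koivunen (2026) for a survey. Our asymptotic proof starts from the Lagrangian relaxation used for restless bandits (Whittle, 1988; Brown and Smith, 2020). For independent arms, that method gives optimality gaps of order $\sqrt K$, and of order one under non-degeneracy (Zhang and Frazier, 2021). Here the streams are dependent and the constraint involves a posterior that the procedure itself influences. Moreover, the relaxation is loose by an amount of order one, so an $o(1)$ gap requires a direct comparison of procedures.

\section{Compound Sequential Change-point Detection}

\subsection{Bayesian Change-point Model}

Stream $k\in[K]=\{1,\dots,K\}$ produces observations $X_{k,1},X_{k,2},\dots$ and has a change point $\tau_k\in\{0,1,\dots,\infty\}$. Given the change points, the observations are independent, and $X_{k,t}$ has density $p_t$ if $t\le\tau_k$ and $q_t$ if $t>\tau_k$. The densities and the joint prior of the change points are known. Write $L_{k,t}=q_t(X_{k,t})/p_t(X_{k,t})$. We say that the prior has \emph{full support} if all $\tau_k$ are finite and every vector in $\{0,1,\dots\}^K$ has positive probability.

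\begin{example}[Common hazards]\label{e1}
The $\tau_k$ are independent, and there are constants $h_2,h_3,\dots$ with $\PP(\tau_k=t-1)=h_t\,\PP(\tau_k\ge t-1)$ for all $k$ and all $t\ge2$. The probabilities $\PP(\tau_k=0)$ may differ between streams.
\end{example}

\begin{example}[Latent hazards]\label{e2}
An unobserved sequence $h=(h_1,h_2,\dots)$ is drawn from a law that does not depend on $K$. Given $h$, the $\tau_k$ are i.i.d.\ with $\PP(\tau_k=t-1\mid\tau_k\ge t-1,h)=h_t$.
\end{example}

The model in the main theorem of Chen and Li (2023) is the case of Example~\ref{e2} in which $h_t$ equals a known constant and the densities do not vary with $t$.

\subsection{Local False Non-discovery Rate and Optimality Criteria}

A procedure $\TT$ is a sequence of active sets $[K]=S_1\supset S_2\supset\cdots$. The set $S_{t+1}$ is measurable with respect to the $\sigma$-field $\F_t$ generated by the sets $S_s$ and the observations $X_{k,s}$, for $k\in S_s$ and $s\le t$. Let $W_{k,t}=\PP(\tau_k<t\mid\F_t)$. We call $J\subset S_t$ \emph{admissible} at time $t$ if $\sum_{k\in J}W_{k,t}\le\alpha|J|$, where $\alpha\in(0,1)$. The class $\Ta$ of procedures that control the local false non-discovery rate consists of those for which $S_{t+1}$ is almost surely admissible at every time $t$. The stream utilization is $U_t(\TT)=\sum_{s\le t}|S_s|$.

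\begin{definition}
A procedure in $\Ta$ is uniformly optimal if it maximizes $\EE U_t$ over $\Ta$ for every $t$.
\end{definition}

\section{The Myopic Procedure}

The \emph{one-step rule} of Chen and Li (2023) sorts the active streams by increasing $W_{k,t}$, breaking ties by index, and keeps the longest admissible initial segment. No admissible set is larger. The procedure $\TT^*$ applies this rule at every time; its active sets are denoted by $S_t^*$.

We call the smallest discarded posterior probability $x$ the \emph{cut-off}, and set $x=1$ if nothing is discarded. The \emph{slack} is $\sigma=\sum(\alpha-W_{k,t})\ge0$, where the sum is over the streams kept. If something is discarded, maximality gives $\sigma<x-\alpha$.

\section{Theoretical Results}

\subsection{Optimality Results}

We use the following condition, which holds for a shift in a normal mean.
\begin{itemize}
\item[A1.] For each $t$, the variable $\log L_{k,t}$ has, under both $p_t$ and $q_t$, a continuous and strictly positive density on $\mathbb R$ that vanishes at $\pm\infty$.
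\end{itemize}

\begin{theorem}\label{t1}
\begin{enumerate}
\item Suppose that the prior is as in Example~\ref{e1}, or that $K=2$ and the change points are independent. For any densities and any $\alpha$, every procedure in $\Ta$ can be coupled with $\TT^*$ so that $|S_t|\le|S_t^*|$ for all $t$ almost surely. In particular, $\TT^*$ is uniformly optimal.
\item Conversely, let $K\ge3$ and let the prior have full support. If $\TT^*$ is uniformly optimal for every $\alpha$ and every time-invariant pair $(p,q)$ satisfying A1, then the prior is as in Example~\ref{e1}.
\end{enumerate}
\end{theorem}

Part 1 is a modest extension of the theorems of Chen and Li (2023) and Lu, Chen and Li (2022), and it is proved by the former's monotone coupling. The main content is part 2, which shows that no further prior of full support can be added. Under dependence, changing the procedure does not help either.

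\begin{theorem}\label{t2}
Let $K\ge3$. For every prior of full support under which the change points are not independent, there are a time-invariant pair $(p,q)$ satisfying A1 and an open interval of levels $\alpha$ for which no uniformly optimal procedure exists.
\end{theorem}

The reason is that information can hurt. Observing one stream moves the posterior probabilities of the others, and can push them over the constraint.

\subsection{Asymptotic Theory}

We now consider Example~\ref{e2} under the following assumptions.
\begin{itemize}
\item[A2.] There is $\epsilon>0$ with $\epsilon\le h_t\le1-\epsilon$ for all $t$.
\item[A3.] $h_t=g_t(h_1,\dots,h_{t-1},\zeta_t)$, where the $\zeta_t$ are independent and $g_t$ is Lipschitz in $(h_1,\dots,h_{t-1})$, uniformly in $\zeta_t$.
\end{itemize}
Assumption A3 places no condition on the law of $h_1$. It holds when $h_t\equiv\theta$ with any prior on $\theta$, for latent autoregressions with a Lipschitz link, and for finite-state Markov hazards. Define the regret
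\[
\Delta_{K,t}=\sup_{\TT\in\Ta}\EE|S_t|-\EE|S_t^*|.
\]

\begin{theorem}\label{t3}
Consider Example~\ref{e2} under A1 and A2.
\begin{enumerate}
\item For every $\alpha$ and $t$, we have $\Delta_{K,t}\le C\sqrt K$, where $C$ depends on neither $K$ nor the law of $h$.
\item Suppose that A3 also holds. For Lebesgue-almost every $\alpha$ and every $t$, we have $\Delta_{K,t}\to0$, and therefore
\[
\lim_{K\to\infty}\Big\{\sup_{\TT\in\Ta}\EE U_t(\TT)-\EE U_t(\TT^*)\Big\}=0 .
\]
\item Part 2 holds for every $\alpha\in(0,1)$ if, in addition, either $h_t\equiv\theta$ and $\theta$ has a bounded density, or each $h_t$ has a bounded conditional density given $h_1,\dots,h_{t-1}$.
\end{enumerate}
\end{theorem}

The competing procedure in Theorem~\ref{t3} may be tailored to $K$, to the horizon and to the law of $h$. Under A2 the prior has full support, and the change points are dependent unless $h$ is deterministic. Hence, by Theorem~\ref{t2}, the limit cannot be replaced by an identity valid for all densities, for any $K\ge3$ and any random $h$.

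\section{Discussions}

Exact uniform optimality of the myopic rule is confined to independent change points with common hazards. Up to a vanishing error, it extends to latent hazard models.

Several points remain open. Theorem~\ref{t3} concerns fixed horizons and gives no rate in part 2. For a general law of $h$ it leaves a null set of levels, described by \eqref{reg} below. Assumption A2 excludes models in which all changes occur at one common time. We have also assumed that the densities are known and shared by the streams, and the densities in Theorem~\ref{t2} depend on the prior and on $K$.

\appendix

\section{Proof Sketch}

For Theorem~\ref{t2}, we construct histories on which every posterior probability is about to cross $\alpha$, and on which ceasing to observe one stream saves two others.

For Theorem~\ref{t3}, a Lagrangian identity writes $\EE|S_{T+1}|$ as a constant plus three terms. These measure the errors made relative to oracle thresholds, the unused slack, and the effect of not knowing $h$. We first show that all three are bounded for any competitor that does at least as well as $\TT^*$. Such a competitor sees almost the same data as $\TT^*$, so the third terms agree in the limit. We then show that the competitor gains nothing by departing from the one-step rule. Finally, the one-step rule incurs asymptotically the same errors and the same slack under both histories.

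\section{Proof of Theorems~\ref{t1} and \ref{t2}}

\subsection{Proof of Theorem~\ref{t1}, part 1}

Under independence, $W_{k,t}$ for an active stream depends only on that stream's data. Let $K=2$. If the pair is inadmissible, its larger posterior probability exceeds $\alpha$. Thus every admissible subset of $S_t^*$ lies in $S^*_{t+1}$, and running both procedures on the same data gives $S_t\subset S_t^*$ by induction.

Now consider Example~\ref{e1} and $t\ge2$. Given $\F_{t-1}$, the $W_{k,t}$ with $k\in S_t$ are independent. If $W_{k,t-1}=v$ and $\bar v=v+h_t(1-v)$, then $W_{k,t}$ has the law of $\bar vq_t(X)/\{\bar vq_t(X)+(1-\bar v)p_t(X)\}$ with $X\sim\bar vq_t+(1-\bar v)p_t$. This law does not depend on $k$. It is stochastically increasing in $v$, because the expression increases with $\bar v$ and with $q_t/p_t$, and $q_t/p_t$ is stochastically larger under $q_t$ than under $p_t$.

Following Chen and Li (2023), write $\mathbf u\preccurlyeq\mathbf v$ for sorted vectors if $\mathbf u$ is at least as long as $\mathbf v$ and $u_i\le v_i$ wherever $v_i$ is defined. Let $\mathbf u$ and $\mathbf v$ be the sorted posterior probabilities of the active streams of $\TT^*$ and $\TT$. They can be taken equal at time 1.

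If $\mathbf u\preccurlyeq\mathbf v$ and $\TT$ keeps the sorted subvector $\mathbf v'$ of length $n$, then $u_i\le v_i'$ for $i\le n$. So $\TT^*$ keeps a vector $\mathbf u'\preccurlyeq\mathbf v'$. Represent the update of $v'_i$ as its conditional quantile function evaluated at a uniform variable, by the randomized probability integral transform. Update $u_i'$ with the same uniform variable, using new ones for $i>n$. The coordinatewise inequalities are preserved, and they survive sorting. Induction completes the proof. \qed

\subsection{Proof of Theorem~\ref{t2}}

\paragraph{Step 1: locating the dependence.}
For $t\ge1$, positive functions $f_k$ on $\{0,\dots,t-1\}$ and $I\subset[K]$, put
\[
b_I=\EE\Big[\prod_{k\in I}\one\{\tau_k>t\}\prod_{k\notin I}f_k(\tau_k)\one\{\tau_k<t\}\Big],\qquad
\kappa_{ij}=\frac{b_{ij}\,b_\emptyset}{b_i\,b_j}-1 .
\]
Suppose that all $\kappa_{ij}$ vanish for all $t$ and $(f_k)$. Let $f_k$ tend to the indicator of $m_k$. Then $\PP(\tau=m)=b_ib_j/b_{ij}$, where $b_i$ and $b_{ij}$ do not depend on $m_i$, and $b_j$ does not depend on $m_j$. So all mixed second differences of $\log\PP(\tau=m)$ vanish and the prior is a product, a contradiction.

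Hence some $\kappa_{ij}$ is nonzero. For a triple $\{i,j,k\}$ containing that pair, the sums $\kappa_{ij}+\kappa_{ik}$, $\kappa_{ij}+\kappa_{jk}$ and $\kappa_{ik}+\kappa_{jk}$ cannot all vanish. After relabelling, $\kappa:=\kappa_{13}+\kappa_{23}\ne0$. Rescaling $f_k$ does not change $\kappa$, so we may write $f_k(m)=\prod_{r=m+1}^{t-1}L_{k,r}$ for suitable positive values $L_{k,r}$, $r<t$. We fix these values.

\paragraph{Step 2: a critical history.}
Let $B_I=b_I/b_\emptyset$. Define $A_k>B_k$ like $B_k$, with $\tau_k\ge t$ in place of $\tau_k>t$. Take $L_{k,t}=y/x_k$, where
\[
x_1=1/B_1,\qquad x_2=s/B_2,\qquad x_kB_k<1<x_kA_k\quad(k\ge3),
\]
and $s$ ranges over a short interval centred at 1. Given this history, with all streams observed, let $w_k$ be the probability of $\{\tau_k\le t\}$ and let $\Sigma$ be the covariance matrix of the indicators of these events. As $y\to\infty$, Bayes' formula gives, uniformly in $s$,
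\[
y(1-W_{k,t})\to x_kA_k,\qquad y(1-w_k)\to x_kB_k,\qquad y^2(\Sigma_{13}+\Sigma_{23})\to x_3B_3(\kappa_{13}+s\kappa_{23}).
\]
Choose the interval short enough and then $y$ large enough. For all $s$ in the interval we obtain
\[
\max_{k,\,r\le t}W_{k,r}<\min(w_1,w_2),\qquad \max(w_1,w_2)<\min_{k\ge3}w_k,\qquad \kappa(\Sigma_{13}+\Sigma_{23})>0,
\]
and $w_1-w_2$ has opposite signs at the two endpoints.

Suppose that every likelihood ratio observed at time $t+1$ equals $e^\gamma$. Write $w_k^+$ for $W_{k,t+1}$ when all streams are observed, and $w_k^-$ when stream 3 is not. Then $w_k^\pm=w_k+O(\gamma)$ and $w_k^+-w_k^-=\gamma\Sigma_{k3}+O(\gamma^2)$. Take $\gamma$ small, with the sign of $\kappa$. By the intermediate value theorem, choose $s$ with $w_1^+=w_2^+$. For $\alpha$ strictly between $(w_1^-+w_2^-)/2$ and $w_1^+$,
\begin{equation}\label{crit}
W_{k,r}<\alpha<w_k^+\quad(k\in[K],\ r\le t),\qquad w_1^-+w_2^-<2\alpha .
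\end{equation}
These inequalities persist for $\alpha$ in an open interval, for histories in a neighbourhood $N$, and for likelihood ratios at time $t+1$ in a neighbourhood $N'$ of $e^\gamma$.

\paragraph{Step 3: the densities.}
Let $L_0$ have mean one and take the two values $e^\gamma$ and $b$, where $b=1/2$ if $\gamma>0$ and $b=2$ otherwise. Then $\PP(L_0=b)=O(|\gamma|)$. Let $p$ be the density of $L_0\exp(\varsigma Z-\varsigma^2/2)$, with $Z$ an independent standard normal, and let $q(x)=xp(x)$. The log-likelihood ratio is a two-component normal mixture under both $p$ and $q$. So A1 holds and $N$ has positive probability. If $\gamma$ and then $\varsigma$ are small enough, all $K$ likelihood ratios at time $t+1$ lie in $N'$ with probability at least $1-1/(4K)$, whatever the change points.

\paragraph{Step 4: the comparison.}
Suppose that $\TT$ is uniformly optimal. It discards nothing at a time $r$ at which all $W_{k,r}<\alpha$, since keeping everything would otherwise increase $\EE U_{r+1}$. So $S_{t+1}=[K]$ on $N$, and \eqref{crit} gives $\EE(|S_{t+1}|+|S_{t+2}|\mid N)\le K+1/4$.

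Modify $\TT$ on $N$ by discarding stream 3 at time $t$ and using the one-step rule afterwards. By \eqref{crit}, the same conditional expectation becomes at least $K-1+2\{1-1/(4K)\}>K+1/2$. This increases $\EE U_{t+2}$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{t1}, part 2}

By Theorem~\ref{t2} the change points are independent. Suppose that, for some $t\ge1$, stream 1 has a larger hazard $\PP(\tau_k=t\mid\tau_k\ge t)$ than stream 2. Take any $\alpha$, any pair satisfying A1, and $0<3d<\min(\alpha,1-\alpha)$.

With positive probability, $\TT^*$ discards nothing before time $t$ and the following holds at time $t$: $W_{3,t}$ is near $\alpha-3d$, both $W_{1,t}<W_{2,t}$ are near $\alpha+2d$, and the remaining values are near $\alpha+3d$. If these neighbourhoods are small, $\TT^*$ keeps $\{1,3\}$, the set $\{2,3\}$ is also admissible, and $\PP(\tau_2\le t\mid\F_t)<\PP(\tau_1\le t\mid\F_t)$.

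As in part 1, we can then couple the updates so that $W_{2,t+1}<W_{1,t+1}$, independently of $W_{3,t+1}$. From a pair $(x,y)$, the one-step rule keeps $\one\{\min(x,y)\le\alpha\}+\one\{x+y\le2\alpha\}$ streams. By A1, the event $W_{2,t+1}\le2\alpha-W_{3,t+1}<W_{1,t+1}$ has positive probability. So keeping $\{2,3\}$ strictly increases $\EE U_{t+2}$, a contradiction. \qed

\section{Proof of Theorem~\ref{t3}}

Fix $\alpha$ and $T\ge1$; we study $\Delta_{K,T+1}$. From now on $h=(h_1,\dots,h_T)\in H=[\epsilon,1-\epsilon]^T$ and $1\le t\le T$. Write $|u|_t=\max_{s\le t}|u_s|$ and $|u|=|u|_T$. The positive constants $c$ and $C$ may change from line to line, and depend on neither $K$ nor the procedure.

All $X_{k,t}$ are generated whether or not they are observed, so different procedures run on the same data. Let $\G_t$ be generated by $h$, by the $\zeta_s$ under A3, and by all $X_{k,s}$ with $s\le t$.

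\subsection{Known hazards}

Let $\PP_u$ be the law given $h=u$. Put $F_t(u)=\PP_u(\tau_k<t)$ and $V_{k,t}(u)=\PP_u(\tau_k<t\mid X_{k,1},\dots,X_{k,t})$, with $V_{k,0}=0$. An omitted argument is $h$. Under $\PP_u$, we write $V_t$ for $V_{1,t}(u)$. Bayes' formula gives
\[
V_{k,t}(u)=\frac{\bar V L_{k,t}}{\ell_{k,t}(u)},\qquad \ell_{k,t}(u)=\bar VL_{k,t}+1-\bar V,\qquad \bar V=V_{k,t-1}(u)+u_t\{1-V_{k,t-1}(u)\}.
\]
The posterior $\Pi_t$ of $(h_1,\dots,h_t)$ given $\F_t$ is proportional to the prior times $\prod_{s\le t}\prod_{k\in S_s}\ell_{k,s}$. For $k\in S_t$ we have $W_{k,t}=\int V_{k,t}(u)\,\Pi_t(du)$. We use three facts.
\begin{itemize}
\item[(F1)] The logarithms of $\ell_{k,t}(u)$, $V_{k,t}(u)$ and $1-V_{k,t}(u)$ have first and second derivatives in $u$ bounded by $C$, whatever the data. Indeed, with $f=\prod_{s\le t}\ell_{k,s}$, each of $f$, $fV_{k,t}$ and $f(1-V_{k,t})$ is a nonnegative combination of the polynomials $\PP_u(\tau_k\wedge t=m)\ge\epsilon^T$.
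\item[(F2)] Given $\G_{t-1}$, the $X_{k,t}$ are independent. By A1, the conditional density of $\logit V_{k,t}(u)=\logit\bar V+\log L_{k,t}$ is at most $C$. It is bounded below on compact sets when $V_{k,t-1}$ is bounded away from 1. The laws of $\logit V_t$ under $\PP_u$ are uniformly tight.
\item[(F3)] $\nabla\log\ell_{k,t}(h)=(V_{k,t}-\bar V)\nabla\bar V/\{\bar V(1-\bar V)\}$. Given $\G_{t-1}$, this is an affine function of $V_{k,t}$ with mean zero.
\end{itemize}

We next define the limiting thresholds of Chen and Li (2023) for the hazards $u$. Put $I_0=1$ and, for $x\in[\alpha,1]$,
\[
\Phi_t^u(x)=\EE_u[(V_t-\alpha)\one\{V_t\le x\}I_{t-1}],\quad \lambda_t(u)=\max\{x:\Phi^u_t(x)\le0\},\quad I_t=I_{t-1}\one\{V_t\le\lambda_t(u)\}.
\]
By (F2), $\Phi_t^u$ is continuous and strictly increasing. It is at most $-c$ on $[\alpha,\alpha+c]$, and its derivative is at least $c_\eta>0$ on $[\alpha+c,1-\eta]$.

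If $F_{t-1}\le\alpha$, then $I_{t-1}=1$ and $\Phi_t^u(1)=F_t-\alpha$. If $F_{t-1}>\alpha$, then $\Phi_t^u(1)=u_t\EE_u[(1-V_{t-1})I_{t-1}]\ge c$, and by tightness $\Phi_t^u(1-c)\ge c$ for a smaller $c$. In particular, $\lambda_t<1$ if and only if $F_t>\alpha$. Define
\[
\omega_t(u,r)=r+\Leb\{x:|\Phi_t^u(x)|\le r\},\qquad \Omega(u,r)=\sum_t\omega_t(u,r)+\one\{|F_T(u)-\alpha|\le r\}.
\]
With $\Psi_t^u(x)=\EE_u[(V_t-\alpha)\one\{V_t\le x\}]$, the preceding facts give
\begin{equation}\label{om}
\omega_t(u,r)\le C_\eta r+\Leb\{x\in(1-\eta,1):|\Psi_t^u(x)|\le r\}.
\end{equation}

\begin{lemma}\label{stab}
Let $\nu$ be $\PP_{u'}$ or the uniform distribution on the $K$ streams. Suppose that the probabilities that $(V_t(u))_{t\le T}$ lies in a box differ by at most $r$ between $\nu$ and $\PP_u$. Let $\nu(S\sd\{I_{t-1}=1\})\le r$, and let $|\logit w-\logit V_t(u)|\le r$ on $S$. Let $x\in[\alpha,1]$ and $S\cap\{w<x\}\subset S'\subset S\cap\{w\le x\}$. Then $\Xi=\int_{S'}(w-\alpha)\,d\nu$ satisfies $|\Xi-\Phi_t^u(x)|\le Cr$.

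If also $\Xi\le0$, and either $\Xi\ge-r$ or $x=1$, then
\[
|x-\lambda_t(u)|\le\omega_t(u,Cr),\qquad \nu(S'\sd\{I_t=1\})\le Cr.
\]
\end{lemma}

\begin{proof}
By (F2), $S'$ differs from the box $\{I_{t-1}=1,\ V_t\le x\}$ by a set of $\nu$-measure at most $Cr$. The integral of $V_t$ over a box is an integral of probabilities of boxes, which gives the first claim.

Under the further conditions, monotonicity gives $|\Phi_t^u|\le Cr$ strictly between $x$ and $\lambda_t$. This bounds $|x-\lambda_t|$. For small $r$ both points exceed $\alpha+c$, so the event that $I_{t-1}=1$ and $V_t$ lies between them has $\PP_u$-probability at most $Cr$. For larger $r$ the bound is trivial.
\end{proof}

Apply the lemma inductively with $\nu=\PP_{u'}$ and $w=V_t(u')$, using (F1). This gives $\|\Phi_t^u-\Phi_t^{u'}\|_\infty\le C|u-u'|$, and hence
\begin{equation}\label{shift}
|\lambda_t(u)-\lambda_t(u')|\le\omega_t(u,C|u-u'|),\qquad \Omega(u',r)\le\Omega(u,r+C|u-u'|).
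\end{equation}

\subsection{Regular levels}

Call $\alpha$ \emph{regular} if, for every $t$, as $r\downarrow0$,
\begin{equation}\label{reg}
\PP(|F_t-\alpha|\le r)=O(r),\qquad \lim_{\eta\downarrow0}\limsup_{r\downarrow0}\frac1r\int_{1-\eta}^1\PP(|\Psi_t^h(x)|\le r)\,dx=0 .
\end{equation}
For regular $\alpha$, \eqref{om} shows that
\begin{equation}\label{ui}
\EE\Omega(h,r)\le Cr,\qquad\text{and $\omega_t(h,r)/r$ is uniformly integrable as } r\downarrow0 .
\end{equation}
The next lemma reduces parts 2 and 3 of the theorem to regular levels.

\begin{lemma}
Almost every $\alpha$ is regular. Under either condition of part 3, every $\alpha$ is regular.
\end{lemma}

\begin{proof}
The first condition in \eqref{reg} holds wherever the distribution function of $F_t$ is differentiable. For the second, let $m(u,x)=\EE_u(V_t\mid V_t\le x)$. For $x\ge1/2$, the inequality $|\Psi_t^u(x)|\le r$ implies $|m(u,x)-\alpha|\le Cr$. The image under $m$ of the product of the law of $h$ and Lebesgue measure on $(1-\eta,1)$ has mass $\eta$. Its derivative exists almost everywhere, has integral at most $\eta$, and decreases as $\eta=1/j\downarrow0$. It therefore tends to zero at almost every $\alpha$.

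For part 3, write $\Psi_t^u(x)=F_t(u)-\alpha-\EE_u[(V_t-\alpha)\one\{V_t>x\}]$. By (F1), the Lipschitz constant in $u$ of the last term is at most $C$ times the supremum, over $u$ and over $y\ge\logit x-1$, of the tail probability plus the density of $\logit V_t$ at $y$. By A1 and tightness, this tends to zero as $x\to1$. Now $F_t$ increases at rate at least $c$ in $u_t$, and also along the diagonal. So does $\Psi_t^u(x)$ for $x$ near 1. Either density assumption then gives $\PP(|\Psi_t^h(x)|\le r)\le Cr$ for these $x$, including $x=1$.
\end{proof}

\subsection{A Lagrangian identity}

For each $u$, put $\phi_T=1$ and define, backwards in $t$,
\[
\mu_t=\frac{\phi_t(\lambda_t)}{\lambda_t-\alpha}\one\{F_t>\alpha\},\qquad a_t(v)=\phi_t(v)-\mu_t(v-\alpha),\qquad \phi_{t-1}(v)=\EE_u[a_t^+(V_t)\mid V_{t-1}=v].
\]

\begin{lemma}\label{dual}
\begin{enumerate}
\item $0\le\mu_t\le C$, and $\mu_t>0$ if $F_t>\alpha$. The function $\phi_t$ is nonnegative and nonincreasing. The function $a_t$ is nonnegative on $[0,\lambda_t]$ and negative above $\lambda_t$. Moreover, $|a_t(v)|\ge\mu_t|v-\lambda_t|$, and $|a_t(v)|\ge c_\eta$ if $|v-\lambda_t|\ge\eta$.
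\item If $F_T\le\alpha$, then $\mu_t=0$ and $a_t\equiv1$ for all $t$. If $F_T>\alpha$, then $a_t(\lambda_t)=0$ for all $t$, and $\phi_t(1)=0$ for $t<T$.
\item $|a_t'|\le C$, and $a_t'(v)$ is jointly continuous in $(u,v)$ wherever $F_s(u)\ne\alpha$ for all $s$.
\item $|\mu_t(u)-\mu_t(u')|\le C\Omega(u,C|u-u'|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use backward induction. Monotonicity follows from the stochastic monotonicity in the proof of Theorem~\ref{t1}. Since $a_s\ge\phi_s$ on $[0,\alpha]$, we have $\phi_t(v)\ge\PP_u(V_s\le\alpha,\ t<s\le T\mid V_t=v)\ge c_\eta$ for $v\le1-\eta$. If $v\le\lambda_t-\eta$, then $a_t(v)\ge\max\{\mu_t\eta,\ \phi_t(1-\eta)-\mu_t\}$. If $v\ge\lambda_t+\eta$, then $\mu_t\ge\phi_t(1-\eta)$. This proves part 1. Part 2 holds because the state 1 is absorbing.

With $\bar v=v+u_t(1-v)$, $\ell=\bar vL+1-\bar v$ and $V=\bar vL/\ell$, we have $\phi_{t-1}(v)=\EE_{p_t}[\ell\,a_t^+(V)]$. Its derivative in $\bar v$ is
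\[
\EE_{p_t}\big[(L-1)a_t^+(V)+(a_t^+)'(V)L/\ell\big].
\]
Here $L/\ell\le1/\epsilon$, the variable $L$ has no atoms, and $\lambda_t$ is continuous in $u$ by \eqref{shift}. Dominated convergence gives part 3.

Part 4 is clear unless both $F_T(u)$ and $F_T(u')$ exceed $\alpha$. In that case $\mu_t=\phi_t(\lambda_t)/(\lambda_t-\alpha)$ for all $t$, by part 2. Induction bounds the changes in $\mu_t$ and $\phi_t$ by $C\{|u-u'|+\sum_s|\lambda_s(u)-\lambda_s(u')|\}$, and \eqref{shift} applies.
\end{proof}

Evaluate these objects at $u=h$. For a procedure in $\Ta$ and $J\subset S_t$, let $D_t(J)$ be the set of $k\in S_t$ with $\one\{k\in J\}\ne\one\{V_{k,t}\le\lambda_t\}$. Put
\[
\Lambda_t(J)=\sum_{k\in D_t(J)}|a_t(V_{k,t})|,\qquad \sigma_t(J)=\sum_{k\in J}(\alpha-W_{k,t}),\qquad Y_t(J)=\Lambda_t(J)+\mu_t\sigma_t(J).
\]
We omit the argument when $J=S_{t+1}$. Let $Y=\sum_tY_t\ge0$ and $\xi_t=\sum_{k\in S_{t+1}}(V_{k,t}-W_{k,t})$. Then
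\[
\sum_{k\in S_{t+1}}\phi_t(V_{k,t})=\sum_{k\in S_t}a_t^+(V_{k,t})-Y_t+\mu_t\xi_t .
\]
Given $\G_{t-1}$, the sum on the right has mean $\sum_{k\in S_t}\phi_{t-1}(V_{k,t-1})$. Summing over $t$ yields
\begin{equation}\label{id}
\EE|S_{T+1}|=K\,\EE\phi_0(0)-\EE Y+\sum_t\EE(\mu_t\xi_t).
\end{equation}

\subsection{Error bounds and proof of part 1}

\begin{lemma}\label{est}
For any procedure in $\Ta$, there are $\F_t$-measurable estimators $\hat h_t$ such that $Z_t=|S_t|^{1/2}|\hat h-h|_t$ satisfies $\PP(Z_t>z\mid h)\le Ce^{-cz^2}$.
\end{lemma}

\begin{proof}
Choose a bounded function $\psi_t$ with mean 1 under $p_t$ and mean 0 under $q_t$. Then $\EE[\psi_t(X_{k,t})\mid\G_{t-1}]=(1-h_t)(1-V_{k,t-1})$. If $S_t\ne\emptyset$, let $1-\hat h_t$ be the projection onto $[\epsilon,1-\epsilon]$ of
\[
\sum_{k\in S_t}\psi_t(X_{k,t})\Big/\sum_{k\in S_t}\{1-V_{k,t-1}(\hat h)\}.
\]
By (F1) and admissibility, the denominator is at least $c\sum_{k\in S_t}(1-W_{k,t-1})\ge c(1-\alpha)|S_t|$. Hence $Z_t\le CZ_{t-1}+C|M_t|/|S_t|^{1/2}$, where $M_t$ is the numerator minus its conditional mean. Apply Hoeffding's inequality given $\G_{t-1}$.
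\end{proof}

Let $(h_1',\dots,h_t')$ be a fresh draw from $\Pi_t$, and let $\EE'$ denote averaging over this draw alone. Under A3, extend it to $h'\in H$ using the same $\zeta_{t+1},\dots,\zeta_T$ as $h$. Then $(h,h')$ is exchangeable given $\F_t$, and $|h-h'|\le C|h-h'|_t$. Define $Z_t'$ like $Z_t$, with $h'$ in place of $h$. By (F1), $|\logit W_{k,t}-\logit V_{k,t}|\le C\,\EE'|h-h'|_t$.

Let $S^\circ_{t+1}=\{k:V_{k,s}\le\lambda_s,\ s\le t\}$ and $S_1^\circ=[K]$. Choose $c_0>0$ with $\PP_u(V_s\le\alpha,\ s\le T)\ge2c_0$ for all $u$. Put
\[
d_t=|h-h'|_t\,\one\{|S_t|\ge c_0K\}\le C(Z_t+Z_t')/\sqrt K,\qquad \rho_t=(\EE'd_t^2)^{1/2}.
\]
Let $e_K$ be the largest discrepancy, over boxes, between the empirical law of the vectors $(V_{k,t})_{t\le T}$ and their law given $h$. The inequality of Kiefer (1961), which holds for i.i.d.\ vectors with any distribution and with constants depending only on the dimension, gives $\PP(\sqrt Ke_K>z\mid h)\le Ce^{-cz^2}$.

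Choose $\TT^A\in\Ta$, depending on $K$, with $\EE|S^A_{T+1}|-\EE|S^*_{T+1}|\ge\max(0,\Delta_{K,T+1}-1/K)$. Superscripts indicate the procedure. Set
\[
R=K^{-1/2}+e_K+\sum_t(\rho_t^*+\rho_t^A).
\]
Every moment of $\sqrt KR$ is bounded in $K$.

\begin{lemma}\label{greedy}
Let $\hat\lambda_t$ be the cut-off of $\TT^*$. Then $|W^*_{k,t}-V_{k,t}|\le CR$ on $S_t^*$,
\[
|S^*_{t+1}\sd S^\circ_{t+1}|\le CKR,\qquad |\hat\lambda_t-\lambda_t|\le\omega_t(h,CR),\qquad Y^*\le CKR\min\{1,\Omega(h,CR)\},
\]
and $\hat\lambda_t<1$ only if $F_t\ge\alpha-CR$.
\end{lemma}

\begin{proof}
Argue by induction on $t$. If $|S_t^*|<c_0K$, the induction hypothesis forces $R\ge c$. So $\EE'|h-h'|_t\le CR$ in all cases. Lemma~\ref{stab}, with $r=CR$ and $\Xi=-\sigma_t^*/K$, gives every claim except the bound on $Y^*$. It follows that $|D_t^*|\le CKR$, and that $|V_{k,t}-\lambda_t|\le C\omega_t(h,CR)$ for $k\in D_t^*$.

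If $F_T\le\alpha$, then $Y^*=K-|S^*_{T+1}|\le CKR$, and this vanishes unless $F_T\ge\alpha-CR$.

If $F_T>\alpha$, Lemma~\ref{dual} gives $\Lambda_t^*\le CKR\min\{1,\omega_t(h,CR)\}$. The term $\mu_t\sigma_t^*$ is at most $C\le CKR^2$ unless $F_t>\alpha$ and $\hat\lambda_t=1$. In that case Lemma~\ref{stab} gives $\sigma_t^*\le CKR$ and $\Phi_t^h(1)\le CR$. For $t<T$ we then use $\mu_t\le C(1-\lambda_t)\le C\omega_t(h,CR)$. For $t=T$, the bound on $\Phi_T^h(1)$ implies $F_T-\alpha\le CR$.
\end{proof}

For both procedures, $\EE|\xi_t|\le C\,\EE(|S_t|\,|h-h'|_t)\le C\sqrt K$. Also $\EE Y^*\le C\sqrt K$ and $Y^A\ge0$. Part 1 of the theorem now follows from \eqref{id}. From here on, A3 holds and $\alpha$ is regular.

\begin{lemma}\label{tail}
Let $x$ be $R$, or $d_t$ for either procedure. For every constant $C$,
\[
\lim_{z\to\infty}\sup_K\EE\big[K^{3/2}x^2\,\Omega(h,Cx);\ \sqrt Kx>z\big]=0 .
\]
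Consequently, $\EE[Kx\,\Omega(h,Cx)]$ is bounded in $K$.
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the integrand, including the indicator. It is nondecreasing in $x$. If $\sqrt Kx\le Z$ and $\PP(Z>y\mid h)\le Ce^{-cy^2}$, then \eqref{ui} gives $\EE\psi(x)\le C\sum_{j\ge z}j^3e^{-c(j-1)^2}$. This covers $e_K$, and it covers $d_t$ on the event $\{Z_t'\le Z_t\}$. On the complementary event, use \eqref{shift} to replace $\Omega(h,Cd_t)$ by $\Omega(h',C'd_t)$, and then exchange $h$ and $h'$.

Since $\rho_t^2\le2\,\EE'[d_t^2;\ d_t\ge\rho_t/2]$, we have $\psi(\rho_t)\le\EE'\psi(2d_t)$. Finally, $R$ is at most a constant times its largest summand. The last claim follows by using \eqref{ui} on $\{\sqrt Kx\le z\}$.
\end{proof}

\begin{lemma}\label{bdd}
For both procedures, $\EE Y\le C$ and $\PP(|S_{t+1}\sd S^\circ_{t+1}|>\delta K)\le C_\delta/K$ for every $\delta>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dual} and (F2), $|D_t|\le\Lambda_t/c_\eta+K(\delta_\eta+e_K)$, where $\delta_\eta\to0$ as $\eta\to0$. Also $S_{t+1}\sd S_{t+1}^\circ\subset\bigcup_{s\le t}D_s$. So the probability in the lemma, and likewise $\PP(|S_t|<c_0K)$, is at most a constant times $(1+\EE Y)/K$.

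By exchangeability, $\EE(\mu_t\xi_t)=\EE\Gamma_t$, where
\[
\Gamma_t=\tfrac12\{\mu_t(h)-\mu_t(h')\}\sum_{k\in S_{t+1}}\{V_{k,t}(h)-V_{k,t}(h')\}.
\]
On $\{|S_t|\ge c_0K\}$ we have $|\Gamma_t|\le CKd_t\,\Omega(h,Cd_t)$, which has bounded mean. Elsewhere $|\Gamma_t|\le C\sqrt K(Z_t+Z_t')$, so H\"older's inequality gives
\begin{equation}\label{bad}
\EE[|\Gamma_t|;\ |S_t|<c_0K]\le CK^{-1/4}(1+\EE Y)^{3/4}.
\end{equation}
Lemmas~\ref{greedy} and \ref{tail} give $\EE Y^*\le C$. The identity \eqref{id} and the choice of $\TT^A$ then give $\EE Y^A\le C+C(1+\EE Y^A)^{3/4}$, so $\EE Y^A\le C$.
\end{proof}

\subsection{Comparison of the two procedures}

For $z\ge1$, let $Q$ be the measure with density $\sqrt K\,\Omega(h,z/\sqrt K)$ with respect to $\PP$. This density is a function of $h$, lies between 1 and $C_z\sqrt K$, and has bounded mean. The symbols $o_Q$ and $O_Q$ denote orders in $Q$-measure for every fixed $z$. They imply the corresponding orders $o_P$ and $O_P$.

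Lemma~\ref{tail} gives $R=O_Q(K^{-1/2})$. Lemma~\ref{bdd} gives $m:=\max_t|S^A_{t+1}\sd S^*_{t+1}|=o_Q(K)$, and shows that $|S_t^A|,|S_t^*|\ge c_0K$ outside a set of $Q$-measure $o(1)$. Chebyshev's inequality gives the following fact.
\begin{itemize}
\item[(F4)] Take a $\G_s$-measurable set of $o_Q(K)$ streams, and bounded variables that are independent and centred given $\G_s$. Their sum over this set is $o_Q(\sqrt K)$.
\end{itemize}
Write $\iota_{k,t}=\one\{k\in S_t^A\}-\one\{k\in S_t^*\}$.

\begin{lemma}\label{merge}
We have $\max_{k\in S_t^A\cap S_t^*}|W^A_{k,t}-W^*_{k,t}|=o_Q(K^{-1/2})$ and $\EE(\mu_t\xi_t^A)-\EE(\mu_t\xi_t^*)\to0$.
\end{lemma}

\begin{proof}
Up to a constant, $\log(d\Pi_t^A/d\Pi_t^*)(u)=\sum_{s\le t}\sum_k\iota_{k,s}\log\ell_{k,s}(u)$. By (F3) and (F4), its gradient at $h$ is $o_Q(\sqrt K)$. By (F1), its Hessian is at most $Cm$. Its oscillation on $\{|u-h|_t\le y/\sqrt K\}$ is therefore $o_Q(1)$ for each $y$. Both posteriors give the complement of this set mass at most $KR^2/y^2$. So their total variation distance $\vartheta$ is $o_Q(1)$. By the Cauchy--Schwarz inequality, $|W^A_{k,t}-W^*_{k,t}|\le CR\sqrt\vartheta$.

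For the second claim, truncate $\Gamma_t$ to $\{|h-h'|_t\le z/\sqrt K\}$. By Lemma~\ref{tail} and \eqref{bad}, this changes $\limsup_K|\EE\Gamma_t^A-\EE\Gamma_t^*|$ by an amount that vanishes as $z\to\infty$. The truncated expectations differ by at most $Cz\int(m/K+\vartheta)\,dQ$, where $Q$ has parameter $Cz$. This tends to zero.
\end{proof}

Let $\sg$ be the set that the one-step rule would select from $S_t^A$ using $(W^A_{k,t})$. Quantities evaluated at $\sg$ refer to the history of $\TT^A$.

\begin{lemma}\label{local}
On $\{F_t>\alpha\}$, we have $\Lambda_t(\sg)-\Lambda_t^*=o_P(1)$ and $|\sg\sd S^A_{t+1}|=O_P(\sqrt K)$.
\end{lemma}

\begin{proof}
All statements are in probability, so constants may depend on $h$. By Lemma~\ref{bdd}, the quantities $\Lambda_t$ and $\sigma_t$ are $O_P(1)$ for both procedures. Since $\lambda_t<1$, Lemma~\ref{greedy} gives $\hat\lambda_t-\lambda_t=O_P(K^{-1/2})$.

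\emph{Step 1: counting.} By (F2), for each $y$ there are $O_P(\sqrt K)$ streams with $|V_{k,t}-\lambda_t|\le y/\sqrt K$. Only $o_P(\sqrt K)$ of them lie in $B_t=(S_t^A\sd S_t^\circ)\cup(S_t^*\sd S_t^\circ)$, because $B_t$ is $\G_{t-1}$-measurable and has size $o_P(K)$.

Call $J$ \emph{close} if $\sum_{k\in D_t(J)}|V_{k,t}-\lambda_t|=O_P(1)$. Both $S^A_{t+1}$ and $S^*_{t+1}$ are close, by Lemma~\ref{dual}. A close set has $|D_t(J)|=O_P(\sqrt K)$, and $\sum_{k\in D_t(J)}|f(V_{k,t})-f(\lambda_t)|=o_P(\sqrt K)$ for every continuous $f$ on $[0,1]$.

\emph{Step 2: earlier differences cancel.} We claim that, for every continuous $f$, which may depend on $h$,
\begin{equation}\label{cancel}
\sum_k\iota_{k,t}f(V_{k,t})\one\{V_{k,t}\le\lambda_t\}=o_P(\sqrt K).
\end{equation}
First let $t$ be the first time at which $F_t>\alpha$. Then $F_{t-1}<\alpha$ almost surely, so $S_t^*=[K]$ with probability tending to one. For $s<t$ we have $a_s(V_{k,s})=\EE[a_t^+(V_{k,t})\mid\G_s]$. On this $h$-measurable event, $\sum_{k\notin S_t^A}a_t^+(V_{k,t})$ therefore has the same mean as $\sum_{s<t}\Lambda_s^A$, which is bounded. So the number of $k\notin S_t^A$ with $V_{k,t}\le\lambda_t-y/\sqrt K$ is $O_P(1)\sqrt K/y$. Step 1 now gives \eqref{cancel} on letting $y\to\infty$.

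Next suppose that \eqref{cancel} holds at time $t$, and apply it to $f-f(\lambda_t)$. For every close $J\subset S_t^A$,
\begin{equation}\label{lin}
\sum_{k\in J}f(V_{k,t})-\sum_{k\in S^*_{t+1}}f(V_{k,t})=f(\lambda_t)(|J|-|S^*_{t+1}|)+o_P(\sqrt K).
\end{equation}
Since $|J\sd S^*_{t+1}|=o_P(K)$, Lemma~\ref{merge} gives $\sum_{k\in J}(V_{k,t}-W^A_{k,t})-\xi_t^*=o_P(\sqrt K)$. Taking $f(v)=v-\alpha$ therefore yields
\begin{equation}\label{size}
-\sigma_t(J)=(\lambda_t-\alpha)(|J|-|S^*_{t+1}|)+o_P(\sqrt K).
\end{equation}
For $J=S^A_{t+1}$, this shows that the left side of \eqref{lin} is $o_P(\sqrt K)$ for every continuous $f$. Given $\G_t$, the mean of the sum in \eqref{cancel} at time $t+1$ has this form, and (F4) controls the fluctuation about the mean. This proves \eqref{cancel} by induction.

\emph{Step 3: the cut-offs agree.} Fix $\delta\in(0,1)$. We use the following two bounds, which hold with probability tending to one and with $c,C$ free of $\delta$. Each of the open intervals of length $\delta/\sqrt K$ adjacent to $\hat\lambda_t$ contains $W^*_{k,t}$ for at least $c\delta\sqrt K$ streams of $S_t^A\cap S_t^*$. At most $C\delta\sqrt K$ of these streams have $W^*_{k,t}$ within $3\delta/\sqrt K$ of $\hat\lambda_t$.

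To see this, let $\bar h$ be the mean of $\Pi_t^*$. By (F1), $W^*_{k,t}=V_{k,t}(\bar h)+O_P(1/K)$ uniformly in $k$. The vector $\sqrt K(\bar h-h,\hat\lambda_t-\lambda_t)$ is tight. Approximating it by a finite net of mesh much smaller than $\delta$ reduces the bounds to finitely many intervals for variables $V_{k,t}(u)$, with $u$ and the intervals determined by $h$. Given $h$, the corresponding counts in $S_t^\circ$ are binomial, with means of order $\delta\sqrt K$ by (F2). Step 1 allows us to pass from $S_t^\circ$ to $S_t^A\cap S_t^*$.

Now let $J^\pm=\{k\in S_t^A:W^A_{k,t}\le\hat\lambda_t\pm2\delta/\sqrt K\}$. These sets are close. By Lemma~\ref{merge} and the lower bound above, the streams in $S_t^A\cap S_t^*$ contribute at least $c\delta\sqrt K$ to $\pm(|J^\pm|-|S^*_{t+1}|)$. The other streams contribute $o_P(\sqrt K)$, by Step 1 and \eqref{cancel} with $f=1$. By \eqref{size}, with probability tending to one, $J^-$ is admissible and $J^+$ is not. Hence $J^-\subset\sg\subset J^+$.

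So $\sg$ is close, which gives the second claim. The sets $D_t(\sg)$ and $D_t^*$ differ in at most $C\delta\sqrt K+o_P(\sqrt K)$ streams. Each of these has $|a_t(V_{k,t})|=O_P(K^{-1/2})$, uniformly in $\delta$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{over}
Let $\sigma$ be $\sigma_t(\sg)$ or $\sigma_t^*$. Then $\PP(\sigma>1,\ F_t>\alpha)\to0$ and
\[
\EE[\mu_t\min(\sigma,1)]\to\tfrac12\,\EE[\mu_t(\lambda_t-\alpha)].
\]
\end{lemma}

\begin{proof}
Work on $\{F_t>\alpha\}$. Write $S$ for the selected set and $\beta=\lambda_t-\alpha$. Fix $n$, and let $B$ consist of the first $n$ streams in $S_t$ with $V_{k,t-1}\le\alpha$. They exist with probability tending to one. Obtain $\tilde\Pi$ from $\Pi_t$ by deleting the factors $\ell_{k,t}$, $k\in B$, and renormalizing. Apply the one-step rule to $\tilde W_i=\int V_{i,t}\,d\tilde\Pi$, $i\in S_t\setminus B$, to get a set $\tilde S$ with slack $\tilde\sigma$. These objects are measurable with respect to $\mathcal H=\G_{t-1}\vee\sigma(X_{i,t}:i\notin B)$.

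By (F1), $\tilde\Pi\le C_n\Pi_t$. So Lemma~\ref{est} gives $\int|u-h|_t^3\,d\tilde\Pi=O_P(K^{-3/2})$. By Lemma~\ref{stab}, both cut-offs tend to $\lambda_t$ in probability and $|S\sd\tilde S|=o_P(K)$. In particular, $\sigma$ and $\tilde\sigma$ lie in $[0,\beta+o_P(1)]$.

Put $s_k=\nabla\log\ell_{k,t}(h)$. Expanding the deleted factors about $h$ gives, uniformly in $i$,
\[
W_{i,t}-\tilde W_i=\sum_{k\in B}s_k^{\top}\operatorname{Cov}_{\tilde\Pi}\{u,V_{i,t}(u)\}+O_P(K^{-3/2})=O_P(1/K).
\]
Let $b=\sum_{i\in\tilde S}\operatorname{Cov}_{\tilde\Pi}\{u,V_{i,t}(u)\}$, which is $O_P(1)$ and $\mathcal H$-measurable. With $y_k=(V_{k,t}-\alpha)\one\{V_{k,t}\le\lambda_t\}+s_k^\top b$, we obtain
\[
\sigma=\tilde\sigma-\sum_{k\in B}y_k+\sum_{i\notin B}\big(\one\{i\in\tilde S\}-\one\{i\in S\}\big)(W_{i,t}-\alpha)+o_P(1).
\]
In the last sum, pair off as many terms of opposite sign as possible. The two streams in a pair are ranked oppositely by $W$ and $\tilde W$, so their values differ by $O_P(1/K)$. All the pairs together contribute $o_P(1)$. The unpaired terms have one sign and modulus $\beta+o_P(1)$. Their number is $O_P(1)$, because every other term in the display is $O_P(1)$. Thus
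\[
\sigma\equiv\tilde\sigma-\sum_{k\in B}y_k+o_P(1)\pmod\beta .
\]

Given $\mathcal H$, the $y_k$ are independent. By (F3), $y_k$ is affine in $V_{k,t}$ on each side of $\lambda_t$, with slopes that differ by one. One slope therefore has modulus at least $1/2$. By (F2), the conditional density of $V_{k,t}$ is bounded below on an interval on each side. Hence, for each integer $j\ne0$,
\[
\big|\EE[e^{2\pi\mathrm i jy_k/\beta}\mid\mathcal H]\big|\le1-c(h,j),\qquad c(h,j)>0,
\]
whatever the value of $b$. Let $K\to\infty$ and then $n\to\infty$. For every bounded $\chi$, we get $\EE[\chi(h)e^{2\pi\mathrm i j\sigma/\beta};\ F_t>\alpha]\to0$. By Weyl's criterion, $\sigma/\beta$ is asymptotically uniform on $[0,1]$ and independent of $h$. Since $\mu_t=0$ off $\{F_t>\alpha\}$, the lemma follows.
\end{proof}

\begin{lemma}\label{step}
There are events $G_t\in\F_t^A$ with $\PP(G_t\sd\{F_t>\alpha\})\to0$ such that
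\[
\EE[Y_t(\sg);G_t]\le\EE[Y_t^A;G_t]+o(1).
\]
Moreover, $Q(G_t\cap\{F_T\le\alpha+z/\sqrt K\})\to0$ for each $z$.
\end{lemma}

\begin{proof}
Write $W_k=W^A_{k,t}$, $V_k=V_{k,t}$ and $\varepsilon_k=\one\{k\in\sg\}-\one\{k\in S^A_{t+1}\}$. Then
\[
Y_t^A-Y_t(\sg)=\sum_k\varepsilon_k\phi_t(W_k)+\sum_k\varepsilon_k\{a_t(V_k)-a_t(W_k)\}.
\]
The first sum is nonnegative. Indeed, $\phi_t$ is nonnegative and nonincreasing, and $\sg$ is an initial segment at least as large as $S^A_{t+1}$.

For the second sum, let $\varpi(h,r)$ be the largest change in $a_t'(v)$ when the hazards move from $h$, and $v$ moves from any point, by at most $r$. By Lemma~\ref{dual} and \eqref{reg}, it is bounded and tends to zero almost surely as $r\to0$. Expand $a_t$ about $W_k$. By exchangeability,
\[
\EE[a_t'(W_k)(V_k-W_k)\mid\F_t^A]=\tfrac12\,\EE\big[\{a'_{t,h}(W_k)-a'_{t,h'}(W_k)\}\{V_k(h)-V_k(h')\}\mid\F_t^A\big],
\]
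where the second subscript shows the hazards used. On $\{|S_t^A|\ge c_0K\}$, it follows that
\[
\max_k\big|\EE[a_t(V_k)-a_t(W_k)\mid\F_t^A]\big|\le C\,\EE\big[(d_t+\rho_t)\,\varpi(h,C(d_t+\rho_t))\mid\F_t^A\big]=o_P(K^{-1/2}).
\]
Let $\theta_K$ be this maximum multiplied by $\sum_k|\varepsilon_k|$. It is $\F_t^A$-measurable, and it is $o_P(1)$ on $\{F_t>\alpha\}$ by Lemma~\ref{local}. Take
\[
G_t=\{\theta_K\le1,\ |S_t^A|\ge c_0K,\ F_t(\hat h^A)>\alpha+K^{-1/4}\}.
\]
Lemma~\ref{est} gives both claims about the size of $G_t$, and $\EE[\theta_K;G_t]\to0$ by bounded convergence.
\end{proof}

It remains to treat the hazards for which the constraint only just binds at the final time. This event has probability $O(K^{-1/2})$, but on it the losses can be of order $\sqrt K$. Fix $z$. With $C$ as in Lemma~\ref{greedy}, put
\[
\mathcal E=\{\sqrt KR\le z\},\qquad \mathcal W=\{|F_T-\alpha|\le Cz/\sqrt K\}.
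\]

\begin{lemma}\label{window}
On $\mathcal E\cap\mathcal W$, we have $Y^*\le Y^A+o_Q(\sqrt K)$.
\end{lemma}

\begin{proof}
For large $K$ we have $F_{T-1}\le\alpha-c$ on $\mathcal W$. So $\mu_t=0$ for $t<T$, and on $\mathcal E$ the procedure $\TT^*$ discards nothing before time $T$. By Lemma~\ref{stab}, $M=\sum_{k=1}^K(W^*_{k,T}-\alpha)$ is $O(\sqrt K)$. By \eqref{om}, $\omega_T(h,CR)\to0$ uniformly. The streams discarded by $\TT^*$ satisfy $\sum(W^*_{k,T}-\alpha)=M+\sigma_T^*$. Therefore
\[
K-|S^*_{T+1}|\le1+M^+/(\hat\lambda_T-\alpha),\qquad \sigma_T^*\le M^-+1 .
\]
Hence $B=[K]\setminus S^A_{T+1}$ has size $o_Q(K)$, and Lemma~\ref{merge} gives
\begin{equation}\label{sl}
0\le\sigma_T^A=-M+\sum_{k\in B}(V_{k,T}-\alpha)+o_Q(\sqrt K).
\end{equation}

If $F_T\le\alpha$, then $\hat\lambda_T\to1$ uniformly, so $Y^*=K-|S^*_{T+1}|\le M^+/(1-\alpha)+o(\sqrt K)$. By \eqref{sl}, $Y^A=|B|\ge M^+/(1-\alpha)-o_Q(\sqrt K)$.

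If $F_T>\alpha$, then $Y^*\le CKR\,\omega_T(h,CR)+\mu_T(M^-+1)=\mu_TM^-+o(\sqrt K)$. A stream discarded by $\TT^A$ at time $s$ contributes $\EE[a_T^+(V_{k,T})\mid\G_s]$ to $\Lambda_s^A$. By (F4) and the inequality $a_T^+(v)\ge\mu_T(\alpha-v)$,
\[
\sum_s\Lambda_s^A\ge\mu_T\sum_{k\in B}(\alpha-V_{k,T})-o_Q(\sqrt K).
\]
Adding $\mu_T$ times \eqref{sl}, and using $Y^A\ge0$, gives $Y^A\ge\mu_TM^--o_Q(\sqrt K)$.
\end{proof}

\subsection{Proof of parts 2 and 3}

By \eqref{id} and Lemma~\ref{merge}, it suffices to show that $\limsup_K(\EE Y^*-\EE Y^A)\le0$. We split $\EE Y^*$ over three events.

On $\mathcal E\setminus\mathcal W$, the variables $Y^*$ are uniformly integrable as $K\to\infty$, by Lemma~\ref{greedy} and \eqref{ui}. On $\{F_t<\alpha\}$, we have $Y_t^*=0$ with probability tending to one. Lemmas~\ref{local}, \ref{over} and \ref{step} therefore give
\[
\EE[Y_t^*;\mathcal E\setminus\mathcal W]\le\EE[Y_t(\sg);G_t]+o(1)\le\EE[Y_t^A;G_t]+o(1).
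\]

On $\mathcal E\cap\mathcal W$, we have $Y^*\le Cz\sqrt K$. Also $\sqrt K\,\PP\le Q$ there, when $Q$ has parameter $Cz$. Let $G=\bigcup_tG_t$. Lemmas~\ref{step} and \ref{window} and bounded convergence give
\[
\EE[Y^*;\mathcal E\cap\mathcal W]\le\EE[Y^A;G^c]+o(1).
\]

Since every $Y_t^A$ is nonnegative, adding these bounds yields $\EE[Y^*;\mathcal E]\le\EE Y^A+o(1)$. Finally, $\sup_K\EE[Y^*;\mathcal E^c]\to0$ as $z\to\infty$, by Lemmas~\ref{greedy} and \ref{tail}.

Hence $\Delta_{K,T+1}\to0$ for every $T$ and every regular $\alpha$. The statement about utilization follows because its regret at time $t$ is at most $\sum_{s\le t}\Delta_{K,s}$. \qed

\section*{References}
\begin{description}\small\setlength{\itemsep}{0pt}
\item Brown, D. B. and Smith, J. E. (2020). Index policies and performance bounds for dynamic selection problems. \emph{Management Science} 66, 3029--3050.
\item Chen, J., Zhang, W. and Poor, H. V. (2020). A false discovery rate oriented approach to parallel sequential change detection problems. \emph{IEEE Trans. Signal Process.} 68, 1823--1836.
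\item Chen, Y., Lee, Y.-H. and Li, X. (2022). Item pool quality control in educational testing: change point model, compound risk, and sequential detection. \emph{J. Educ. Behav. Stat.} 47. arXiv:2008.10104.
\item Chen, Y. and Li, X. (2023). Compound sequential change-point detection in parallel data streams. \emph{Statistica Sinica} 33, 453--474. arXiv:1909.05903.
\item Dandapanthula, S. and Ramdas, A. (2025). Multiple testing in multi-stream sequential change detection. arXiv:2501.04130.
\item Halme, T. and Koivunen, V. (2026). Multi-stream quickest change detection: foundations and recent advances. arXiv:2604.18008.
\item Kiefer, J. (1961). On large deviations of the empiric d.f.\ of vector chance variables and a law of the iterated logarithm. \emph{Pacific J. Math.} 11, 649--660.
\item Lu, Z., Chen, Y. and Li, X. (2022). Optimal parallel sequential change detection under generalized performance measures. \emph{IEEE Trans. Signal Process.} 70, 5967--5981.
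\item Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} 41, 100--115.
\item Pollak, M. (1985). Optimal detection of a change in distribution. \emph{Ann. Statist.} 13, 206--227.
\item Shiryaev, A. N. (1963). On optimum methods in quickest detection problems. \emph{Theory Probab. Appl.} 8, 22--46.
\item Tartakovsky, A. G., Pollak, M. and Polunchenko, A. S. (2012). Third-order asymptotic optimality of the generalized Shiryaev--Roberts changepoint detection procedures. \emph{Theory Probab. Appl.} 56, 457--484.
\item Whittle, P. (1988). Restless bandits: activity allocation in a changing world. \emph{J. Appl. Probab.} 25A, 287--298.
\item Zhang, X. and Frazier, P. I. (2021). Restless bandits with many arms: beating the central limit theorem. arXiv:2107.11911.
\end{description}

\end{document}
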